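\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ks}{\mathscr K}
\newcommand{\If}{\mathscr I}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Yf}{\mathfrak Y}
\newcommand{\II}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\before}{\mathrel{\triangleleft}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}

\title{Combining local measurements of quantum fields,\\ with and without causal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

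\begin{document}
\maketitle

\begin{abstract}
In the Fewster--Verch measurement framework, the instruments of two probes compose correctly if the coupling regions are causally ordered, a theory describing both couplings is given, and its scattering map factorises. We show that the last two assumptions are superfluous for additive theories. Any finite family of couplings whose supports are orderable in pairs has a unique combined theory, even if the family admits no overall causal order. Its scattering map obeys Bogoliubov's three-term relation, which contains causal factorisation as a special case.

For irreducible nets of von Neumann algebras the ordering assumption can be removed as well. The Haag property suffices for couplings with disjoint connected causal hulls. Haag duality gives the result for arbitrary disjoint compact supports, including those of long-lived detectors that exchange signals repeatedly. In each case we obtain the composition law for causally ordered groups of probes and the absence of superluminal signalling. Two models show that additivity cannot be omitted, and that for general $*$-algebras pairwise orderability is exactly the condition under which all couplings in given disjoint causal diamonds can be combined.
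\end{abstract}

\section{Introduction}

This paper concerns the way in which several local measurements of a quantum field combine into one. Fewster and Verch~\cite{FV} model a measurement by coupling a system theory to a probe theory inside a compact subset of spacetime. Comparison with the uncoupled dynamics gives a scattering morphism $\Theta$, from which the instrument of the measurement is computed. The core result of their paper~\cite[Thm.~3.5]{FV} states that the instruments of two probes compose to give the instrument of the pair. It rests on three assumptions. The coupling regions must be causally ordered; a theory containing both couplings must be supplied; and the scattering morphism of that theory must obey \emph{causal factorisation}, $\Theta=\Theta_1\Theta_2$. The last property was verified in~\cite{FV} for a linear model.

These assumptions have remained part of the framework. Bostelmann, Fewster and Ruep~\cite{BFR} treated any number of probes and excluded superluminal signalling, assuming factorisation and a linear causal order. Fewster's lectures~\cite{Lectures} speak informally of a `merger' of two couplings, a word we adopt, and take factorisation as an assumption in general. Ruep~\cite{Ruep} studied the composition of causal channels for time-orderable regions. The stronger three-term relation of Bogoliubov is a defining relation of the dynamical algebras of Buchholz and Fredenhagen~\cite{BF}, recently applied to measurement by Graham and Rejzner~\cite{GR}, and its consequences for signalling are examined in~\cite{SPCB}. Gluing of algebraic quantum field theories has been studied by categorical methods~\cite{AB,BGS}, where the relevant hypotheses are descent conditions: both the generators and the relations of the algebras should be determined locally. We will only assume additivity, which concerns generators. The separate question of which instruments arise from couplings, for which see~\cite{MSN}, is not discussed here.

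Our starting point is a finite family of couplings with pairwise disjoint compact supports, about whose interactions nothing further is specified. A \emph{merger} of the family is a theory that agrees with each coupled theory away from the supports of the others. For additive theories we prove the following.
\begin{enumerate}
\item A merger is unique if it exists (Proposition~\ref{prop:unique}). It exists whenever every two supports are causally orderable, and its scattering morphism is then computed from the individual ones by the three-term relation (Theorem~\ref{thm:order}). This holds for $*$-algebras, $C^*$-algebras and von Neumann algebras alike.
\item For irreducible von Neumann nets, no ordering is needed. The Haag property of~\cite{FV} gives a merger of any couplings with disjoint connected causal hulls (Theorem~\ref{thm:hulls}). If the same property holds for disconnected regions, or if the supports have connected time slices, the causal hulls may even overlap (Theorem~\ref{thm:general}).
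\item In all these cases the composition theorem of~\cite{FV} holds without any factorisation hypothesis. No probe can signal outside its causal future, however the remaining probes are placed (Theorem~\ref{thm:instruments}).
\end{enumerate}
One might hope that couplings with disjoint supports can always be merged. Section~\ref{sec:models} shows that this is false: every pair of disjoint causal diamonds that cannot be ordered carries additive couplings with no merger. It also shows that, without additivity, the axioms of~\cite{FV} allow instruments at spacelike separation that do not commute.

The main tool is a propagation lemma, which says that the failure of local algebras to lie in a given subalgebra always continues along causal curves. It yields both the uniqueness of mergers and the time-slice property of glued nets. In the von Neumann setting we also use two established ideas. Intertwiners are localised by duality, as in the theory of superselection sectors~\cite{DHR}, and a causal operation is decomposed into steps joined by a quantum memory, as in~\cite{ESW,CDP}.

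\section{Preliminaries}\label{sec:prelim}

\paragraph{Lorentzian geometry}
Fix a globally hyperbolic spacetime $M$. We write $p\le q$ for $q\in J^+(p)$, and
\[
J(S)=J^+(S)\cup J^-(S),\qquad S^\perp=M\setminus J(S),\qquad \ch S=J^+(S)\cap J^-(S).
\]
A \emph{region} is an open causally convex set, possibly empty or disconnected; it is globally hyperbolic in its own right. Causal curves are only required to be continuous. The set $D(N)$ consists of the points $p$ such that every inextendible causal curve through $p$ meets $N$, and a region is called \emph{Cauchy} if $D(N)=M$. For compact sets, $S\before S'$ means that $J^-(S)\cap J^+(S')=\emptyset$. The two sets are \emph{causally orderable} if $S\before S'$ or $S'\before S$. We use the following standard facts; see~\cite{Minguzzi}, and also~\cite[Prop.~47]{MSN} for (G3).
\begin{itemize}
\item[(G1)] The relation $\le$ is closed, and $J^\pm$ of an open set is open. There is a \emph{Cauchy time function} $t$, that is, a continuous function increasing strictly from $-\infty$ to $\infty$ along each inextendible causal curve. Its level sets $\Sigma_s$ are acausal Cauchy surfaces. For compact $S$, the sets $J^\pm(S)$ are closed and have compact intersection with every Cauchy surface and every slab $t^{-1}([s,s'])$.
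\item[(G2)] A compact causally convex set has a neighbourhood basis of regions, which can be taken connected if the set is. Finitely many mutually causally disjoint compact sets lie in mutually causally disjoint regions.
\item[(G3)] If $N$ is a region, so is $D(N)$, and $N$ contains a Cauchy surface of $D(N)$.
\item[(G4)] For compact $S,S'$, each inextendible causal curve meets either $J^-(S)\cap J^+(S')$ or the region $M\setminus(J^-(S)\cup J^+(S'))$. (The curve is connected and lies in neither of the two closed sets.)
\end{itemize}
Applying (G1) to a Cauchy region, one sees that each of its points lies on an acausal Cauchy surface of $M$ contained in that region.

\paragraph{Algebraic QFT}
We work in any one of three settings: unital $*$-algebras, unital $C^*$-algebras, or von Neumann algebras. Subalgebras are closed in the relevant topology. Homomorphisms preserve units and adjoints, and are normal in the third setting. Tensor products are algebraic, minimal or spatial, respectively.

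A \emph{theory} $\Ac$ assigns to each region $N$ a subalgebra $\Ac(N)$ of an algebra $\Ac(M)$, with $\Ac(\emptyset)=\mathbb C\II$, subject to four conditions. \emph{Isotony} requires $\Ac(N)\subset\Ac(N')$ for $N\subset N'$. \emph{Einstein causality} requires the algebras of causally disjoint regions to commute. The \emph{time-slice property} requires, in a form equivalent to that of~\cite{FV} by (G3), that
\[
L\subset D(N)\quad\Longrightarrow\quad \Ac(L)\subset\Ac(N).
\]
\emph{Additivity} requires $\Ac(N)$ to be generated by the $\Ac(N_\alpha)$ whenever $N$ is the union of the regions $N_\alpha$. This holds for nets generated by smeared fields, by a partition of unity. Tensor products of theories are theories.

The first three conditions form the definition used in~\cite{Lectures}. The Haag property of~\cite{FV}, which serves there to localise induced system observables, will be assumed only where stated. It says that an element commuting with $\Ac(S^\perp)$, for compact $S$, belongs to $\Ac(O)$ for every connected region $O\supset S$. We neither require nor assert it for mergers.

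\paragraph{Couplings}
A \emph{local identification} of a theory $\Uc$ with a theory $\Cc$ over an open set $V$ is a family of isomorphisms $\chi_N:\Uc(N)\to\Cc(N)$, labelled by regions $N\subset V$ that cover $V$, such that $\chi_N(\Uc(L))=\Cc(L)$ for regions $L\subset N$, and $\chi_N=\chi_{N'}$ on $\Uc(N\cap N')$. By additivity, the last condition need only be checked near each point. We always take the family to be maximal, and call it \emph{full} if it is defined on every region in $V$.

A \emph{coupling} of $\Uc$ with compact \emph{support} $K$ is a theory $\Cc$ with a local identification over $M\setminus K$ that is defined, in particular, on the Cauchy regions $M^\pm=M\setminus J^\mp(K)$. Its scattering morphism is the automorphism
\[
\Theta=\chi_{M^-}^{-1}\circ\chi_{M^+}
\]
of $\Uc(M)$. The coupling is \emph{full} if its identification is full. The couplings defined in~\cite[\S3.1]{FV} for a coupling region $K$ are thus the full couplings with support $\ch K$, and a full coupling with support $K$ is one of these.

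We normally identify $\Cc(M)$ with $\Uc(M)$ by means of $\chi_{M^-}$. In this \emph{in-picture}, $\chi$ is the identity on $M^-$ and equals $\Theta$ on $M^+$.

\section{General description of merged couplings}\label{sec:general}

Let $(\Cc_i,\chi^i)_{i\in I}$ be a finite family of couplings of one theory $\Uc$, with pairwise disjoint supports $K_i$ and scattering morphisms $\Theta_i$. In the application to measurement, $\Uc$ will be the tensor product of the system with all the probes. For $J\subset I$ put
\[
K_J=\bigcup_{j\in J}K_j,\qquad M_J^\pm=M\setminus J^\mp(K_J).
\]
It is convenient to add an index $0\notin I$, with $\Cc_0=\Uc$, $\chi^0=\id$ and $K_0=\emptyset$.

\subsection{Abstract formulation}

Near each point of $M$ at most one coupling is active, so we know what the combined theory should look like there. The problem is to place these local descriptions in a single algebra.

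A \emph{chart} with values in an algebra $\Xf$ is a triple $(N,i,\pi)$, where $i\in I\cup\{0\}$, $N$ is a region disjoint from all $K_j$ with $j\ne i$, and $\pi:\Cc_i(N)\to\Xf$ is a homomorphism. Two charts $(N,i,\pi)$ and $(N',i',\pi')$ \emph{agree at} $p\in N\cap N'$ if, for some region $L\ni p$ in $N\cap N'$,
\[
\pi=\pi'\ \text{ on }\Cc_i(L)\quad(\text{if } i=i'),\qquad\quad
\pi\circ\chi^i_L=\pi'\circ\chi^{i'}_L\quad(\text{if } i\ne i').
\]
In the second case $p\notin K_I$ automatically. Agreement at $p$ is an equivalence relation. An \emph{atlas} over a region $W$ is a family of charts whose domains have union $W$ and which agree at all points of their overlaps. We regard it as containing the restrictions of its charts, and the charts obtained outside $K_I$ by changing the index with the $\chi^i$.

An atlas \emph{generates} a net on $W$: for a region $L\subset W$, let $\Cc(L)$ be generated by the algebras $\pi(\Cc_i(L\cap N))$ for all the charts. This net is isotone. Because the $\Cc_i$ are additive and the charts agree, it is also additive and satisfies
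\begin{equation}\label{eq:chart}
\Cc(L)=\pi(\Cc_i(L))\qquad\text{if $L\subset N$ for a chart $(N,i,\pi)$.}
\end{equation}

A \emph{merger} of the family is a theory $\Cc_I$ generated by an atlas of injective charts over $M$, which includes charts of index $0$ on $M_I^+$ and $M_I^-$. By~\eqref{eq:chart}, the charts of index $i$ identify $\Cc_i$ locally with $\Cc_I$ away from the other supports. Those of index $0$ make $\Cc_I$ a coupling of $\Uc$ with support $K_I$, whose scattering morphism we call $\Theta_I$. The merger is \emph{full} if all these identifications are full; it is then a coupling in the sense of~\cite[\S3.1]{FV}. The empty family has merger $\Uc$, and a single coupling is its own merger. In the linear model of~\cite{FV}, the theory obtained by adding the interaction terms is a merger.

The following two lemmas are proved in Appendix~\ref{appx}.

\begin{lemma}[Propagation]\label{lem:prop}
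Let $W$ be a region, and let $G\subset W$ be one of the following sets:
\begin{itemize}
\item[(a)] the set of points lying in a region $L$ with $\Cc(L)\subset\Yf$, where $\Cc$ is generated by an $\Xf$-valued atlas over $W$ and $\Yf$ is a subalgebra of $\Xf$;
\item[(b)] the set of points at which two $\Xf$-valued atlases over $W$ agree.
\end{itemize}
If every inextendible causal curve of $W$ through a point $p$ meets $G$, then $p\in G$.
\end{lemma}

Say that two points \emph{commute} in a net if they lie in regions whose algebras commute.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Cc$ be the net generated by an atlas over $M$.
\begin{itemize}
\item[(a)] $\Cc$ has the time-slice property.
\item[(b)] If $q$ lies on an acausal Cauchy surface and commutes with all its other points, then $q$ commutes with every point of $\{q\}^\perp$. This applies in particular if $q$ lies in a chart whose domain is a Cauchy region.
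\item[(c)] If all pairs of causally unrelated points commute, then $\Cc$ is a theory.
\end{itemize}
\end{lemma}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Suppose that $J\subset I$ and that both families have mergers. Then $\Cc_I$ is a coupling of $\Cc_J$ with support $K_{I\setminus J}$. In the in-pictures, its identification is the identity on $M^-_{I\setminus J}$, and its scattering morphism is $\Theta_I\Theta_J^{-1}$.

Any two mergers of the same family have the same net, the same charts and the same scattering morphism in the in-picture.
\end{proposition}

\begin{proof}
Near a point outside $K_{I\setminus J}$, choose charts $\pi_I$ and $\pi_J$ of the two mergers with the same domain and index. The maps $\pi_I\circ\pi_J^{-1}$ form a local identification.

Over $M^-_{I\setminus J}$ both atlases are atlases for the family $J$, with values in $\Uc(M)$, and they agree on $M_I^-$. An inextendible causal curve of the past set $M^-_{I\setminus J}$ is past-inextendible in $M$, so it meets $M_I^-$. By Lemma~\ref{lem:prop}(b), the atlases agree throughout $M^-_{I\setminus J}$. In the same way, the atlas of $\Cc_I$ agrees with the atlas of $\Cc_J$ composed with $\Theta_I\Theta_J^{-1}$, first on $M_I^+$ and therefore throughout $M^+_{I\setminus J}$. By additivity, $\id$ and $\Theta_I\Theta_J^{-1}$ extend the local identification to these two regions.

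For two mergers of one family, take $J=I$. Then $M^-_{I\setminus J}=M$, so the atlases agree everywhere, and additivity gives the last statement.
\end{proof}

Two consequences of the definitions allow inductive arguments.
\begin{itemize}
\item[(M1)] Let $J,J_1,J_2$ be disjoint. A merger of the two couplings $\Cc_{J\cup J_1}$ and $\Cc_{J\cup J_2}$ of $\Cc_J$ is a merger of the family $J\cup J_1\cup J_2$. Indeed, compose its charts with those of $\Cc_{J\cup J_1}$, $\Cc_{J\cup J_2}$ and $\Cc_J$. The resulting charts agree, since outside $K_{J_1\cup J_2}$ they all factor locally through charts of $\Cc_J$. The `in' and `out' charts are the composites on $M^\pm_{J_1\cup J_2}\cap M_J^\pm$.
\item[(M2)] If $\Cc_J$ exists and is a full coupling of $\Cc_{J\setminus\{j\}}$ for all $j\in J\subset I$, then $\Cc_I$ is a full merger. This follows by composing identifications, adding one index at a time.
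\end{itemize}

\subsection{Existence and causal factorisation}

\begin{proposition}\label{prop:two}
Two couplings with $K_1\before K_2$ have a merger $\Cc$, whose scattering morphism is $\Theta_1\Theta_2$. If $\Cc_1$ is full, then $\Cc$ is a full coupling of $\Cc_2$. If $\Cc_2$ is full, then $\Cc$ is a full coupling of $\Cc_1$.
\end{proposition}

\begin{proof}
The Cauchy regions $P=M\setminus J^+(K_2)$ and $F=M\setminus J^-(K_1)$ cover $M$. In the in-pictures, consider the charts
\[
(P,1,\id),\qquad (F,2,\Theta_1)
\]
with values in $\Uc(M)$. They agree on $P\cap F$, where $\chi^1=\Theta_1$ and $\chi^2=\id$. By Lemma~\ref{lem:glue} they generate a theory $\Cc$. Composing with $\chi^1$ and $\chi^2$ gives the index-$0$ charts $\id$ on $M^-_{\{1,2\}}\subset P$ and $\Theta_1\Theta_2$ on $M^+_{\{1,2\}}\subset F$. This proves the first statement.

The local identification of $\Cc_2$ with $\Cc$ is $\Theta_1$ on $F$, and is $\chi^1$ on $P\setminus K_1$, where $\Cc_2=\Uc$. Suppose that $\Cc_1$ is full, and let $L$ be a region disjoint from $K_1$. We extend the identification to $L$ by moving $L$ into the past. Define the region
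\[
L'=\bigl(J^-(L)\cap P\bigr)\setminus J^-\bigl(K_1\setminus J^+(L)\bigr).
\]
It contains $L\cap P$. It is disjoint from $K_1$, because no point of $K_1$ lies in $J^-(L)\cap J^+(L)=L$. A past-inextendible causal curve starting in $L\cap F$ stays in $J^-(L)$ and eventually lies in $P$. Being connected, it passes through $P\cap F$, and it does so at a point of $L'$. Hence $L\cap F\subset D(L'\cap F)$, and
\[
\Cc_2(L\cap F)\subset\Cc_2(L'\cap F)=\Uc(L'\cap F),\qquad
\Cc_2(L\cap P)=\Uc(L\cap P)\subset\Uc(L').
\]
By additivity, $\Cc_2(L)\subset\Uc(L')$. The restriction of $\chi^1_{L'}$ to $\Cc_2(L)$ is an injective homomorphism, equal to $\Theta_1$ on $\Cc_2(L\cap F)$ and to $\chi^1$ on $\Cc_2(L\cap P)$. Its image is $\Cc(L)$ by additivity, so it is the required extension. The last statement follows by reversing the time orientation.
\end{proof}

In this proposition the uncoupled theory is arbitrary. In particular, it may already contain other couplings, which leads to our first main result.

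\begin{theorem}\label{thm:order}
\textup{(a)} Let $J,J_1,J_2$ be disjoint subsets of $I$ with $K_{J_1}\before K_{J_2}$. If $J$, $J\cup J_1$ and $J\cup J_2$ have mergers, then so does $J\cup J_1\cup J_2$, and
\begin{equation}\label{eq:three}
\Theta_{J\cup J_1\cup J_2}=\Theta_{J\cup J_1}\,\Theta_J^{-1}\,\Theta_{J\cup J_2}.
\end{equation}
\textup{(b)} If every two of the supports $K_i$ are causally orderable, then the family has a unique merger. It is full if all the $\Cc_i$ are full.
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:unique}, $\Cc_{J\cup J_r}$ is a coupling of $\Cc_J$ with support $K_{J_r}$ and scattering morphism $\Theta_{J\cup J_r}\Theta_J^{-1}$, for $r=1,2$. Proposition~\ref{prop:two} and (M1) provide the merger. Its scattering morphism relative to $\Cc_J$ is
\[
\Theta_{J\cup J_1\cup J_2}\Theta_J^{-1}=\bigl(\Theta_{J\cup J_1}\Theta_J^{-1}\bigr)\bigl(\Theta_{J\cup J_2}\Theta_J^{-1}\bigr).
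\]

(b) We show by induction on $|I|$ that $\Cc_I$ exists and, if the $\Cc_i$ are full, that it is a full coupling of $\Cc_{I\setminus\{j\}}$ for every $j\in I$. This is clear for $|I|\le1$. Otherwise, given $j$, choose $l\neq j$ and put $J=I\setminus\{j,l\}$. By induction, $\Cc_{J\cup\{j\}}$ and $\Cc_{J\cup\{l\}}$ are couplings of $\Cc_J$, which are full if the $\Cc_i$ are. Their supports $K_j$ and $K_l$ are orderable, so Proposition~\ref{prop:two} and (M1) give both assertions. By uniqueness the merger does not depend on $j$ or $l$. Finally, apply (M2).
\end{proof}

With $J=\emptyset$, equation~\eqref{eq:three} is causal factorisation. In particular, $\Theta_I=\Theta_1\cdots\Theta_n$ for $I=\{1,\dots,n\}$ whenever $K_i\before K_j$ for all $i<j$.

Part (b) also covers families with no such enumeration. Here is an example, of a kind familiar from summoning tasks~\cite{HM}. In three-dimensional Minkowski spacetime, put $p_1,p_2,p_3$ at time $0$ at the vertices of an equilateral triangle of side $1$. Put $q_j$ at time $3/5$ above the midpoint of $p_{j-1}$ and $p_j$, with indices modulo $3$, and let $K_j=J^+(p_j)\cap J^-(q_j)$. Since $1/2<3/5<\sqrt3/2$, we have $K_1\before K_2$, $K_2\before K_3$ and $K_3\before K_1$, and none of these relations can be reversed. The theorem gives
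\[
\Theta_{\{1,2,3\}}=\Theta_3\Theta_1\Theta_3^{-1}\Theta_2\Theta_3 .
\]

\section{Couplings that cannot be causally ordered}\label{sec:vN}

Two detectors that operate side by side for a long time can each influence the other, so Theorem~\ref{thm:order}(b) does not apply. To treat such situations we work, throughout this section, with von Neumann algebras, and we assume that $\Uc$ is \emph{irreducible}, $\Uc(M)=B(\Hs)$. All couplings are taken in the in-picture.

Call a region $O$ a \emph{duality region} if
\[
\Uc(S^\perp)'\subset\Uc(O)\qquad\text{for all compact }S\subset O.
\]
The empty set is a duality region, and the Haag property says that every connected region is one. For the massive free scalar field in its Minkowski vacuum representation, every region is a duality region, as a consequence of Araki's duality theorem~\cite{Araki}. No duality is assumed for the coupled theories.

Fix a Hilbert space $\Ks$ of infinite dimension at least $\dim\Hs$. Any two faithful normal representations of a von Neumann algebra on $\Hs$ become unitarily equivalent after tensoring with $\II_\Ks$, because each amplified representation is contained in the other; see~\cite[\S IV.5]{Takesaki}. Thus each identification map $\chi_W$ of a coupling has an \emph{implementer}, a unitary $v$ on $\Hs\otimes\Ks$ such that
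\begin{equation}\label{eq:implement}
v(A\otimes\II)v^*=\chi_W(A)\otimes\II\qquad(A\in\Uc(W)).
\end{equation}
Moreover, each $\Theta_i$ is an automorphism of $B(\Hs)$, so $\Theta_i=\Ad S_i$ for a unitary $S_i$ on $\Hs$.

\subsection{Disjoint causal hulls}

The definition in~\cite{FV} gives no information about a coupled theory inside the causal hull of its coupling region. Disjointness of the hulls is therefore the natural condition for such couplings.

\begin{theorem}\label{thm:hulls}
Let $\Uc$ be irreducible and have the Haag property. Any finite family of full couplings whose supports are connected, causally convex and pairwise disjoint has a unique merger, and it is full. For each $j\in I$,
\begin{equation}\label{eq:insert}
\Theta_I=\Ad\psi(S_j)\circ\Theta_{I\setminus\{j\}},
\end{equation}
where $\psi:\Uc(O)\to\Cc_{I\setminus\{j\}}(O)$ is the identification on any connected region $O\supset K_j$ that meets no other support.
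\end{theorem}

\begin{proof}
We use the same induction as in Theorem~\ref{thm:order}(b). Fix $j$, write $K=K_j$ and $M^\pm=M\setminus J^\mp(K)$, and let $\Dc=\Cc_{I\setminus\{j\}}$, which is a full coupling of $\Uc$ by induction. A region $O$ as in the statement exists by (G2). It suffices to merge $\Cc_j$ with $\Dc$ and to show that the result is a full coupling of $\Dc$.

\emph{Transport of implementers.} Let $W\supset K^\perp$ be a region disjoint from $K$, and let $v$ implement $\chi^j_W$. Then $v$ commutes with $\Uc(K^\perp)\otimes\II$, so it belongs to $\Uc(O')\otimes B(\Ks)$ for every connected region $O'$ with $K\subset O'\subset O$. Therefore
\[
\tilde v=(\psi\otimes\id)(v)
\]
belongs to $\Dc(O')\otimes B(\Ks)$ for all such $O'$. By (G2), $O'$ can be chosen causally disjoint from a neighbourhood of any given point of $K^\perp$. Additivity shows that $\tilde v$ commutes with $\Dc(K^\perp)\otimes\II$. Taking $W=M^+$ and $v=S_j\otimes\II$, we find that $S_j\in\Uc(O)$ and that $\psi(S_j)$ commutes with $\Dc(K^\perp)$.

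\emph{Existence.} By (G4), applied within $O$, we have $O\subset D(O\cap M^-)$. Hence $\Cc_j(O)=\Uc(O)$. Consider the three charts
\[
\id\ \text{ on }\Dc(M^-),\qquad \Ad\psi(S_j)\ \text{ on }\Dc(M^+),\qquad \psi\ \text{ on }\Cc_j(O).
\]
Their domains cover $M$ because $K$ is causally convex. The first two agree on $K^\perp$ by the preceding paragraph. The third agrees with them because $\psi\circ\chi^j$ equals $\psi$ on $O\cap M^-$ and equals $\Ad\psi(S_j)\circ\psi$ on $O\cap M^+$.

By Lemma~\ref{lem:glue}(b), a point outside $K$ commutes with all points causally unrelated to it. Two causally unrelated points of $K$ commute because they lie in the third chart. The atlas therefore generates a theory $\Cc$. It has the index-$0$ charts $\id$ on $M_I^-$ and $\Ad\psi(S_j)\circ\Theta_{I\setminus\{j\}}$ on $M_I^+$. With (M1), this proves existence and~\eqref{eq:insert}.

\emph{Fullness.} Let $\varphi$ be the local identification of $\Dc$ with $\Cc$. It is the identity on $K^\perp$ and satisfies $\varphi\circ\psi=\psi\circ\chi^j$ near each point of $O\setminus K$. Given a region $L$ disjoint from $K$, put
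\[
K^\pm=K\setminus J^\mp(L),\qquad W=M\setminus\bigl(J^+(K^+)\cup J^-(K^-)\bigr).
\]
The compact sets $K^\pm$ cover $K$. Thus $W$ is a region disjoint from $K$, and it contains $L$ and $K^\perp$. With $\tilde v$ as above, define $\Phi(A)=\tilde v(A\otimes\II)\tilde v^*$ on $\Dc(W)$. Then $\Phi$ agrees with $\varphi\otimes\II$ on $K^\perp$. It also agrees with $\varphi\otimes\II$ on $O\cap W$, as one sees by applying $\psi\otimes\id$ to~\eqref{eq:implement}.

Let $\gamma$ be an inextendible causal curve of $M$ through a point $x\in W$. By (G4) it meets $K^\perp$ or $K$. In the second case $\gamma\cap K$ is a compact segment; suppose that $x$ is later than this segment, the other case being symmetric. Points of $\gamma$ just after the segment lie in $O$. They are not in $J^-(K)$, by causal convexity of $K$, and they are not in $J^+(K^+)$, because they precede $x$. Hence $\gamma$ always meets $K^\perp\cup(O\cap W)$.

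Lemma~\ref{lem:prop}(b), applied to the empty family of couplings of $\Dc$, now shows that $\Phi$ agrees with $\varphi\otimes\II$ throughout $W$. By additivity, the injective homomorphism $\Phi$ maps $\Dc(L)$ onto $\Cc(L)\otimes\II$, and so extends $\varphi$ to $L$.
\end{proof}

For two couplings,~\eqref{eq:insert} says that the joint scattering operator is $\psi(S_1)S_2$. If $K_1\before K_2$ one can choose $O$ so that $\psi=\id$, which gives $S_1S_2$. If $K_2\before K_1$ one can arrange that $\psi=\Ad S_2$, which gives $S_2S_1$.

\subsection{Arbitrary disjoint supports}

The causal hulls of two long worldtubes overlap even when the tubes are disjoint. However, a local interaction leaves the dynamics unchanged outside the tube itself, and our definition of a coupling can express this. Fix a Cauchy time function $t$ and define, for $s<s'$, the regions
\[
W_i(s,s')=M\setminus\bigl(J^+(K_i\cap\{t\ge s\})\cup J^-(K_i\cap\{t\le s'\})\bigr),
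\]
which are disjoint from $K_i$. We make two assumptions.
\begin{itemize}
\item[(A1)] Each $\chi^i$ is defined on all the regions $W_i(s,s')$.
\item[(A2)] For each $s$, the slices $K_i\cap\Sigma_s$ $(i\in I)$ lie in mutually causally disjoint duality regions.
\end{itemize}
Assumption (A1) holds for full couplings. Disjoint compact subsets of $\Sigma_s$ are causally convex and causally disjoint. So, by (G2), assumption (A2) holds for \emph{all} disjoint supports if every region is a duality region. The Haag property alone suffices if the slices are connected, or more generally if they lie in pairwise disjoint connected compact subsets of $\Sigma_s$.

\begin{theorem}\label{thm:general}
Let $\Uc$ be irreducible. A finite family of couplings with pairwise disjoint supports that satisfies \textup{(A1)} and \textup{(A2)} has a unique merger.

Moreover, let $\Ks_i$ $(i\in I)$ be copies of $\Ks$. For each $k\in\mathbb Z$ there are mutually causally disjoint regions $O_{i,k}$ and unitaries $w_{i,k}\in\Uc(O_{i,k})\otimes B(\Ks_i)$, where $w_{i,k}$ is constructed from $\Cc_i$ alone and equals $\II$ for large $|k|$, such that
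\begin{equation}\label{eq:circuit}
\Theta_I(A)\otimes\II=V(A\otimes\II)V^*,\qquad V=\prod_{k\in\mathbb Z}\ \prod_{i\in I}w_{i,k},
\end{equation}
on $\Hs\otimes\bigotimes_i\Ks_i$, with $k$ increasing from left to right.
\end{theorem}

Thus each coupling is a sequence of local gates with a private memory, and the merger is obtained by interleaving these sequences in time.

\begin{proof}
We first record how duality will be used. Let $R$ be a region, and suppose that for some $s$ the set $\Sigma_s\setminus R$ lies in a compact subset $S$ of a duality region $O$. Then $S^\perp\subset D(R)$, and so
\begin{equation}\label{eq:dual}
(\Uc(R)\otimes\II)'\subset\Uc(S^\perp)'\otimes B(\Ks)\subset\Uc(O)\otimes B(\Ks).
\end{equation}

\emph{Step 1: slicing.} The compact set
\[
Y_i(s,s')=t^{-1}([s,s'])\setminus W_i(s,s')=J\bigl(K_i\cap t^{-1}([s,s'])\bigr)\cap t^{-1}([s,s'])
\]
decreases to $K_i\cap\Sigma_r$ as $[s,s']$ shrinks to $\{r\}$, because $\le$ is closed and $\Sigma_r$ is acausal. By (A2) and the Lebesgue number lemma for the compact set $t(K_I)$, there is an $\epsilon>0$ such that, for every $k\in\mathbb Z$, the sets
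\[
Y_{i,k}=Y_i\bigl((k-1)\epsilon,(k+2)\epsilon\bigr)\qquad(i\in I)
\]
lie in mutually causally disjoint duality regions $O_{i,k}$. (If the time interval misses $t(K_I)$, take these regions to be empty.) Put
\[
T_k=\{(k-1)\epsilon<t<(k+1)\epsilon\},\qquad W_{i,k}=W_i\bigl((k-1)\epsilon,(k+1)\epsilon\bigr).
\]
Since $W_{i,k}\cap W_{i,k+1}=W_i((k-1)\epsilon,(k+2)\epsilon)$, we have
\begin{equation}\label{eq:outside}
T_k\setminus Y_{i,k}\subset W_{i,k}\cap W_{i,k+1}.
\end{equation}

\emph{Step 2: gates.} Let $v_{i,k}$ implement $\chi^i_{W_{i,k}}$ on $\Hs\otimes\Ks_i$. For large negative $k$, $W_{i,k}$ is the `in' region of $K_i$, and we take $v_{i,k}=\II$. For large positive $k$ it is the `out' region, and we take $v_{i,k}=S_i\otimes\II$. Define
\[
w_{i,k}=v_{i,k}^*v_{i,k+1},\qquad
\rho_{i,k}(A)=v_{i,k}^*(A\otimes\II)v_{i,k}\quad(A\in\Cc_i(M)).
\]
Then
\begin{equation}\label{eq:rho}
\rho_{i,k}=\Ad w_{i,k}\circ\rho_{i,k+1},\qquad
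\rho_{i,k}(\chi^i_{W_{i,k}}(A))=A\otimes\II\quad(A\in\Uc(W_{i,k})).
\end{equation}
In particular, $w_{i,k}$ commutes with $\Uc(W_{i,k}\cap W_{i,k+1})\otimes\II$. By~\eqref{eq:outside} and~\eqref{eq:dual},
\[
w_{i,k}\in\mathfrak M_{i,k}:=\Uc(O_{i,k})\otimes B(\Ks_i).
\]
We claim also that, for $p\in T_k\cap O_{i,k}$,
\begin{equation}\label{eq:defect}
\rho_{i,k}(\Cc_i(L))\subset\mathfrak M_{i,k}\qquad\text{for all sufficiently small regions }L\ni p.
\end{equation}
To see this, let $s=t(p)$ and take $L$ relatively compact and so small that $J(\overline L)\cap\Sigma_s\subset O_{i,k}$. Put $R=W_{i,k}\cap\overline L^{\perp}$. By Einstein causality in $\Cc_i$, the left-hand side of~\eqref{eq:defect} commutes with $\rho_{i,k}(\Cc_i(R))=\Uc(R)\otimes\II$. As $\Sigma_s\setminus R\subset Y_{i,k}\cup(J(\overline L)\cap\Sigma_s)$, the claim follows from~\eqref{eq:dual}.

From now on all these operators act on $\Hs\otimes\bigotimes_i\Ks_i$. For fixed $k$, the algebras $\mathfrak M_{i,k}$ commute with one another. Define $V_k=\II$ for large negative $k$, and $V_{k+1}=V_k\prod_iw_{i,k}$. Then $V_k=V$ for large positive $k$.

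\emph{Step 3: the atlas.} Consider the injective charts
\[
\bigl(N_{i,k},\,i,\,\Ad V_k\circ\rho_{i,k}\bigr),\qquad N_{i,k}=T_k\cap\bigcap_{j\ne i}W_{j,k}.
\]
For fixed $k$ their domains cover $T_k$, by~\eqref{eq:outside} and the disjointness of the $Y_{j,k}$. They agree on overlaps by the second identity in~\eqref{eq:rho}.

It remains to compare adjacent slabs at a point $p\in T_k\cap T_{k+1}$. Choose $i$ so that $p\notin Y_{j,k}$ for all $j\ne i$. Then $p\in N_{i,k}\cap N_{i,k+1}$, and it is enough to compare these two charts. By~\eqref{eq:rho},
\[
\Ad V_{k+1}\circ\rho_{i,k+1}=\Ad V_k\circ\Ad\Bigl(\prod_{j\ne i}w_{j,k}\Bigr)\circ\rho_{i,k}.
\]
So we need each $w_{j,k}$ with $j\neq i$ to commute with $\rho_{i,k}(\Cc_i(L))$ for small $L\ni p$. If $p\in Y_{i,k}$, this follows from~\eqref{eq:defect}. Otherwise $L$ can be chosen inside $W_{j,k}\cap W_{j,k+1}$ for every $j\in I$. Then $\rho_{i,k}(\Cc_i(L))=\Uc(L)\otimes\II$, which commutes with every $w_{j,k}$. The charts therefore form an atlas over $M$.

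\emph{Step 4: Einstein causality.} Let $p\ne q$ lie on a level set of $t$ contained in $T_k$. If they lie in a common $N_{i,k}$, they commute by Einstein causality in $\Cc_i$. If not, then $p\in Y_{i,k}$ and $q\in Y_{j,k}$ for some $i\ne j$. In that case $p\in N_{i,k}$ and $q\in N_{j,k}$, and the points commute by~\eqref{eq:defect}. Lemma~\ref{lem:glue} shows that the atlas generates a theory $\Cc$.

\emph{Step 5: early and late times.} For large negative $t$ the atlas agrees with the index-$0$ chart $A\mapsto A\otimes\II$. For large positive $t$ it agrees with $A\mapsto V(A\otimes\II)V^*$. By Lemma~\ref{lem:prop}(b), these agreements hold on all of $M_I^-$ and $M_I^+$, respectively. Adjoining the two charts makes $\Cc$ a merger. Its time-slice property gives
\[
\Uc(M)\otimes\II=\Cc(M)=V(\Uc(M)\otimes\II)V^*,
\]
so the memories drop out, and~\eqref{eq:circuit} follows from the definition of $\Theta_I$.
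\end{proof}

We do not claim that the merger in Theorem~\ref{thm:general} is full. Only its identifications on the `in' and `out' regions enter the definition of instruments.

\section{Instruments and multiple measurements}\label{sec:instruments}

Let $\Ac$ be a system theory and let $\Bc_i$ $(i\in I)$ be probe theories. Suppose that we are given a coupling of $\Ac\otimes\Bc_i$ for each $i$, with pairwise disjoint supports $K_i$. Write $\Bc_J=\bigotimes_{j\in J}\Bc_j$. On tensoring with the idle probes, the couplings labelled by $J$ become couplings of $\Ac\otimes\Bc_J$. They have a merger for every $J\subset I$ in each of the following cases:
\begin{itemize}
\item[(i)] every two supports are causally orderable;
\item[(ii)] $\Ac$ and the $\Bc_i$ are irreducible von Neumann nets with the Haag property, and the couplings are full with connected causally convex supports;
\item[(iii)] $\Ac$ and the $\Bc_i$ are irreducible von Neumann nets, (A1) holds, and (A2) holds with regions that are duality regions for each of these nets.
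\end{itemize}
In the last two cases we use that a duality region for each factor is a duality region for the tensor product, by the commutation theorem~\cite[\S IV.5]{Takesaki}.

Let $\Theta_J$ now denote the resulting automorphism of $\Ac(M)\otimes\Bc_J(M)$, and let $\hat\Theta_J$ be its extension by the identity on the other probes. Tensoring a merger with an idle probe gives a merger, so Theorem~\ref{thm:order}(a) applies to the $\hat\Theta_J$. Following~\cite{FV}, a state $\sigma$ and an element $B$ of $\Bc_J(M)$ define the \emph{pre-instrument}
\[
\bigl(\If^J_\sigma(B)(\omega)\bigr)(A)=(\omega\otimes\sigma)\bigl(\Theta_J(A\otimes B)\bigr),\qquad A\in\Ac(M),
\]
where functionals are taken to be normal in the von Neumann setting. If $B$ is an effect, $\If^J_\sigma(B)(\omega)$ is the unnormalised system state conditioned on observing $B$.

\begin{theorem}\label{thm:instruments}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}.
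\begin{itemize}
\item[(a)] Let $J_1,\dots,J_m$ partition $I$, with $K_{J_r}\before K_{J_s}$ for $r<s$. For all states $\sigma_r$ and elements $B_r$ of $\Bc_{J_r}(M)$,
\[
\If^{I}_{\sigma_1\otimes\cdots\otimes\sigma_m}(B_1\otimes\cdots\otimes B_m)
=\If^{J_m}_{\sigma_m}(B_m)\circ\cdots\circ\If^{J_1}_{\sigma_1}(B_1).
\]
In particular, pre-instruments with causally disjoint supports commute.
\item[(b)] Let $J,J'\subset I$ be disjoint, and suppose that $K_{J'}$ does not meet $J^-(K_J)$. Then
\[
\hat\Theta_I(B)=\hat\Theta_{I\setminus J'}(B)\qquad\text{for all }B\in\Bc_J(M),
\]
with identity factors understood. Thus, in every initial state, the joint statistics of the probes in $J$ do not depend on whether those in $J'$ are coupled.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By induction it suffices to take $m=2$. Equation~\eqref{eq:three} gives $\Theta_I=\hat\Theta_{J_1}\hat\Theta_{J_2}$, and the remaining calculation is that of~\cite[Thm.~3.5]{FV}. Evaluation of $\sigma_2$ on the factor $\Bc_{J_2}(M)$ commutes with $\hat\Theta_{J_1}$. Hence, with $A'=(\id\otimes\sigma_2)(\Theta_{J_2}(A\otimes B_2))$,
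\begin{align*}
(\omega\otimes\sigma_1\otimes\sigma_2)\bigl(\Theta_I(A\otimes B_1\otimes B_2)\bigr)
&=(\omega\otimes\sigma_1)\bigl(\Theta_{J_1}(A'\otimes B_1)\bigr)\\
&=\Bigl(\If^{J_2}_{\sigma_2}(B_2)\bigl(\If^{J_1}_{\sigma_1}(B_1)(\omega)\bigr)\Bigr)(A).
\end{align*}

(b) Let $J_0=I\setminus(J\cup J')$. Since $K_J\before K_{J'}$, equation~\eqref{eq:three} gives
\[
\hat\Theta_I=\hat\Theta_{I\setminus J'}\,\hat\Theta_{J_0}^{-1}\,\hat\Theta_{J_0\cup J'}.
\]
The last two factors act trivially on $\Bc_J(M)$.
\end{proof}

Part (a), for two probes, is~\cite[Thm.~3.5]{FV} with the combined theory constructed and its factorisation proved. Part (b) extends the no-signalling result of~\cite{BFR} to observers who admit no causal order.

\section{Two specific models}\label{sec:models}

The models in this section use $*$-algebras, as in~\cite{FV}, and trivial probes. Thus $\Uc$ is the system theory, and the non-selective update is $\omega\mapsto\omega\circ\Theta$.

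\subsection{Additive couplings with no merger}

Let $K_i=J^+(p_i)\cap J^-(q_i)$, $i=1,2$, be disjoint nonempty causal diamonds. They fail to be orderable exactly when $p_1\le q_2$ and $p_2\le q_1$. An example in three-dimensional Minkowski spacetime is given by $p_{1,2}=(0,\pm1,0)$ and $q_{1,2}=(3/2,0,\pm1)$. Here $p_i\le q_j$ for all $i,j$, while a common point of the diamonds would have both $t\ge1$ and $t\le1/2$.

\begin{proposition}\label{prop:nomerger}
For any two disjoint causal diamonds that are not causally orderable, there are a theory and two full couplings with these supports that have no merger. All three theories are additive and have the Haag property.
\end{proposition}

\begin{proof}
We attach algebras to worldlines, in the manner of the hybrid models of~\cite{Ruep,vdL}, and impose a relation that involves all the worldlines at once.

\emph{The theory.} Choose inextendible causal curves $a$ through $p_1,q_2$, and $b$ through $p_2,q_1$, and $c_i$ through $p_i,q_i$ for $i=1,2$. Let $\Gamma$ be a finite group with noncommuting elements $\alpha,\beta$. For $g\in\Gamma$, let $F_g$ be a copy of the nonunital algebra of infinite matrices with finitely many nonzero entries. Put $F=\bigoplus_gF_g$ and let $R=\mathbb C\II+F$ be its unitisation. The group $\Gamma$ acts on $R$ by left translation of the labels. Take one copy of $R$ for each curve and set
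\[
\Uc(M)=(R_a\otimes R_b\otimes R_{c_1}\otimes R_{c_2})/\mathfrak J,\qquad
\mathfrak J=\bigoplus_{g\ne h}F_g\otimes F_h\otimes F\otimes F .
\]
Any three of the factors generate their ordinary tensor product in the quotient. For $g,h\in\Gamma$, the automorphism $g\otimes h\otimes\id\otimes\id$ preserves the ideal $\mathfrak J$ if and only if $g=h$.

Let $\Uc(N)$ be generated by the factors whose curves meet $N$. Isotony and additivity are immediate. Einstein causality and the time-slice property hold because the curves are causal and inextendible.

For the Haag property, expand each factor as $\mathbb C\II\oplus\bigoplus_gF_g$. This writes $\Uc(M)$ as the direct sum of the summands not contained in $\mathfrak J$. Each summand is invariant under commutators with any one factor, and $F_g$ has no nonzero central element. So an element commuting with a given factor has the identity in that slot. An element commuting with $\Uc(S^\perp)$ therefore involves only curves that miss $S^\perp$. By (G4), these curves meet $\ch S$, and hence meet every region containing $S$.

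\emph{The couplings.} Let $\Cc_1=\Uc$ as a net. For a region $L$ disjoint from $K_1$, let $\chi^1_L$ act by $\alpha$ on $R_a$ if $L$ meets $a$ after $p_1$, by $\alpha$ on $R_b$ if $L$ meets $b$ after $q_1$, and trivially on the factors otherwise. By causal convexity, $L$ cannot meet $a$ on both sides of $p_1$, or $b$ on both sides of $q_1$. So the prescription is compatible with inclusions.

It clearly defines an automorphism of $\Uc(L)$ if $L$ misses one of the curves. If $L$ meets all four, it meets $c_1$ either before $p_1$ or after $q_1$. In the first case, causal convexity gives $L\cap J^+(p_1)=\emptyset$, so $\chi^1_L=\id$. In the second it gives $L\cap J^-(q_1)=\emptyset$, so $\chi_L^1=\alpha\otimes\alpha\otimes\id\otimes\id$. Both preserve $\mathfrak J$, and $\Cc_1$ is a full coupling. Define $\Cc_2$ in the same way, acting by $\beta$ on $R_b$ after $p_2$ and on $R_a$ after $q_2$.

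\emph{The obstruction.} Suppose that a merger exists, and use its in-picture. The curve $a$ meets first $K_1$ and then $K_2$, each in a segment. The restrictions to $R_a$ of the index-$1$ charts are locally constant along $a\setminus K_2$, so they equal the identity until $a$ reaches $K_2$. Between the two segments, the index-$0$ and index-$2$ charts therefore restrict to $\alpha$. The index-$2$ charts keep this restriction along the rest of $a$, and composing with $\chi^2$ in the far future gives $\Theta|_{R_a}=\alpha\beta$. In the same way $\Theta|_{R_b}=\beta\alpha$, and $\Theta$ is trivial on $R_{c_1}$ and $R_{c_2}$. No such automorphism of $\Uc(M)$ exists, since $\alpha\beta\ne\beta\alpha$.
\end{proof}

The last argument is unaffected by adding trivial couplings with further supports. Together with Theorem~\ref{thm:order}(b), this gives an exact criterion: \emph{in the $*$-algebraic setting, all families of couplings supported in given disjoint diamonds have mergers if and only if every two of the diamonds are causally orderable.}

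One may repeat the construction with $R=M_2(\mathbb C)$, $\mathfrak J=0$ and noncommuting automorphisms $\alpha,\beta$. Theorem~\ref{thm:hulls} then provides a merger, whose scattering morphism acts on $R_a\otimes R_b$ as $\alpha\beta\otimes\beta\alpha$. This is neither $\Theta_1\Theta_2$ nor $\Theta_2\Theta_1$, so~\eqref{eq:insert} and~\eqref{eq:circuit} cannot be replaced by a product of the individual scattering morphisms in some order.

\subsection{The need for additivity}

\begin{proposition}\label{prop:nonadditive}
On Minkowski spacetime there is a net obeying isotony, Einstein causality, the time-slice property and the Haag property, which has two full couplings with these same properties whose supports are causally disjoint and whose pre-instruments do not commute.
\end{proposition}

\begin{proof}
Let $\Fc$ be the polynomial net of the free scalar field, which has the Haag property~\cite[Appx.~C]{FV}. Form $\mathfrak E$ by freely adjoining self-adjoint elements $z_1,z_2,z_3$ to $\Fc(M)$. Put $\Uc(N)=\mathfrak E$ for Cauchy regions and $\Uc(N)=\Fc(N)$ for all others. The first three properties are immediate.

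As an $\Fc(M)$-bimodule, $\mathfrak E$ is a direct sum with one copy of $\Fc(M)^{\otimes(\ell+1)}$ for each word of length $\ell\ge0$ in the $z_k$. Suppose that an element commutes with $\Uc(S^\perp)$, and hence with a nonzero smeared field $\phi(f)$. Write one of its components with $\ell\ge1$ as $\sum_rA_r\otimes X_r$, with linearly independent $X_r$. Then the span of the $A_r$ is invariant under left multiplication by $\phi(f)$. This multiplication raises the polynomial degree of every nonzero element, so all $A_r$ vanish. The element thus lies in $\Fc(M)$, and the Haag property follows from that of $\Fc$.

Let $x\in M$, and let $g$ be an automorphism that permutes the $z_k$ and fixes $\Fc(M)$. Put $\Cc=\Uc$. For regions $L\not\ni x$, let $\chi_L=g$ if $L$ meets $J^+(x)$, and $\chi_L=\id$ otherwise. These maps are compatible with inclusions, because a Cauchy region omitting $x$ meets exactly one of $J^\pm(x)$, while $g$ is trivial on the algebras of all other regions. We obtain a full coupling with support $\{x\}$ and $\Theta=g$.

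Now take two spacelike separated points and two noncommuting permutations $g_1,g_2$. Let $\omega$ be the pullback of any state of $\Fc(M)$ under the homomorphism $\mathfrak E\to\Fc(M)$ that fixes $\Fc(M)$ and sends $z_k$ to $k\II$. Then $\omega\circ g_1g_2\ne\omega\circ g_2g_1$.
\end{proof}

No combined theory for these couplings can factorise in both causal orders. Some assumption beyond those of~\cite{FV} is therefore needed in Theorem~\ref{thm:order}.

\section{Conclusions}

For additive theories, causal factorisation need not be postulated or checked model by model. The individual couplings determine their combination whenever it exists, and the three-term relation follows from locality and the time-slice property. Existence requires only that the supports be orderable in pairs. For general $*$-algebras and diamond-shaped supports this condition is sharp, while for irreducible von Neumann nets with Haag duality it can be replaced by disjointness. The measurement framework then covers detectors that remain in mutual causal contact throughout an experiment.

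Some questions are left open. We do not know whether the Haag property for connected regions suffices in Theorem~\ref{thm:general} for arbitrary supports, whether the merger constructed there is full when the given couplings are, or whether mergers inherit the Haag property. Couplings with overlapping supports are outside our treatment, since the individual theories do not prescribe the dynamics where both interactions are active.

\appendix
\section{Propagation and gluing}\label{appx}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
(a) We regard $W$ as the spacetime, with a Cauchy time function $t$. The set $Z=W\setminus G$ is closed, and by additivity $\Cc(L)\subset\Yf$ for every region $L\subset G$. We must find an inextendible causal curve in $Z$ through any given $p\in Z$.

First we show that $S=J(p)\cap\Sigma_s$ meets $Z$ for all $s$ close to $t(p)$. Let $(N,i,\pi)$ be a chart around $p$. For such $s$, the compact acausal set $S$ lies in $N$. If $S\subset G$, then (G2) gives a region $L$ with $S\subset L\subset N\cap G$. The region $N\cap D(L)$ contains $p$, and by~\eqref{eq:chart} and the time-slice property of $\Cc_i$,
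\[
\Cc(N\cap D(L))=\pi\bigl(\Cc_i(N\cap D(L))\bigr)\subset\pi(\Cc_i(L))\subset\Yf .
\]
This contradicts $p\in Z$.

Next, $J(p)\cap\Sigma_s$ meets $Z$ for every $s$. For $s<t(p)$, let $x$ minimise $t$ on the nonempty compact set $Z\cap J^-(p)\cap\{t\ge s\}$. If $t(x)>s$, the previous paragraph, applied to $x$, contradicts minimality. The case $s>t(p)$ is symmetric.

Iterating, we obtain for each $m$ a causally increasing family of points $x_m(s)\in Z\cap\Sigma_s$, indexed by $s\in t(p)+2^{-m}\mathbb Z$, with $x_m(t(p))=p$. These points lie in the compact sets $J(p)\cap\Sigma_s$. A diagonal subsequence therefore converges for every $s$ such that $s-t(p)$ is dyadic. Let $\gamma$ be the closure of the set of these limits. It lies in $Z\cap J(p)$, contains $p$, and is totally ordered by $\le$, since that relation is closed. Its intersection with every slab $t^{-1}([s,s'])$ is compact. Thus it meets each $\Sigma_s$, and it does so exactly once, by acausality. It follows that $t:\gamma\to\mathbb R$ is an increasing homeomorphism, so $\gamma$ is the required curve.

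(b) Near each point, choose charts $\pi,\pi'$ of the two atlases with the same domain and index. The maps $A\mapsto(\pi(A),\pi'(A))$ form an atlas with values in $\Xf\oplus\Xf$. Apply (a) with $\Yf$ the diagonal subalgebra.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
(a) Let $L\subset D(N)$, and apply Lemma~\ref{lem:prop}(a) with $\Yf=\Cc(N)$. Since $N\subset G$, we obtain $L\subset G$. By additivity, $\Cc(L)\subset\Cc(N)$.

(b) Let $\Sigma$ be the Cauchy surface and let $p\in\{q\}^\perp$. The compact set $J(p)\cap\Sigma$ omits $q$. It can therefore be covered by finitely many regions whose algebras commute with $\Cc(N_q)$ for a single region $N_q\ni q$. Every inextendible causal curve through $p$ meets this compact set. Lemma~\ref{lem:prop}(a), with $\Yf$ the commutant of $\Cc(N_q)$ in $\Xf$, shows that $p$ commutes with $q$.

If $q$ lies in a chart with Cauchy domain $N$, choose an acausal Cauchy surface through $q$ inside $N$. Its other points commute with $q$ by~\eqref{eq:chart} and Einstein causality for the theory of that chart.

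(c) Only Einstein causality remains to be checked. Let $N,N'$ be causally disjoint regions, and let $L$ be a region with compact closure in $N$. For $q\in N'$, compactness of $\overline L$ and additivity give a region $N_q\subset N'$ containing $q$ whose algebra commutes with $\Cc(L)$. The $N_q$ cover $N'$, and the regions $L$ cover $N$. By additivity, $\Cc(N)$ and $\Cc(N')$ commute.
\end{proof}

{\small
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{AB} Anastopoulos, A., Benini, M.: Gluing algebraic quantum field theories on manifolds. arXiv:2404.09638

\bibitem{Araki} Araki, H.: Von Neumann algebras of local observables for free scalar field. J. Math. Phys. \textbf{5}, 1--13 (1964)

\bibitem{BGS} Benini, M., Grant-Stuart, A., Schenkel, A.: Haag--Kastler stacks. arXiv:2404.14510

\bibitem{BFR} Bostelmann, H., Fewster, C.J., Ruep, M.H.: Impossible measurements require impossible apparatus. Phys. Rev. D \textbf{103}, 025017 (2021). arXiv:2003.04660

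\bibitem{BF} Buchholz, D., Fredenhagen, K.: A $C^*$-algebraic approach to interacting quantum field theories. Commun. Math. Phys. \textbf{377}, 947--969 (2020)

\bibitem{CDP} Chiribella, G., D'Ariano, G.M., Perinotti, P.: Theoretical framework for quantum networks. Phys. Rev. A \textbf{80}, 022339 (2009)

\bibitem{DHR} Doplicher, S., Haag, R., Roberts, J.E.: Local observables and particle statistics I. Commun. Math. Phys. \textbf{23}, 199--230 (1971)

\bibitem{ESW} Eggeling, T., Schlingemann, D., Werner, R.F.: Semicausal operations are semilocalizable. Europhys. Lett. \textbf{57}, 782--788 (2002). arXiv:quant-ph/0104027

\bibitem{Lectures} Fewster, C.J.: Lectures on measurement in quantum field theory. arXiv:2504.17437

\bibitem{FV} Fewster, C.J., Verch, R.: Quantum fields and local measurements. Commun. Math. Phys. \textbf{378}, 851--889 (2020). arXiv:1810.06512

\bibitem{GR} Graham, B.M.W., Rejzner, K.: Measurement schemes for interacting quantum fields. arXiv:2612.11197

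\bibitem{HM} Hayden, P., May, A.: Summoning information in spacetime, or where and when can a qubit be? J. Phys. A \textbf{49}, 175304 (2016)

\bibitem{vdL} van der Lugt, T.: Relativistic limits on quantum operations. arXiv:2108.05904

\bibitem{MSN} Mandrysch, J., Simmons, R., Navascu\'es, M.: Causality and realizability of local operations in quantum field theory. arXiv:2607.12976

\bibitem{Minguzzi} Minguzzi, E.: Lorentzian causality theory. Living Rev. Relativ. \textbf{22}, 3 (2019)

\bibitem{Ruep} Ruep, M.H.: Causality and measurement in quantum field theory on fixed backgrounds. PhD thesis, University of York (2022)

\bibitem{SPCB} Simmons, R., Papageorgiou, M., Christodoulou, M., Brukner, \v{C}.: Factorisation conditions and causality for local measurements in QFT. arXiv:2511.21644

\bibitem{Takesaki} Takesaki, M.: Theory of Operator Algebras I. Springer, New York (1979)

\end{thebibliography}
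}
\end{document}
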